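\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{All heat invariants of a domain with curved corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for every coefficient of positive order in the short-time expansion of the heat trace of a planar curvilinear polygon. It holds for all opening angles in $(0,2\pi)$ and any assignment of Dirichlet and Neumann conditions to the edges, and it includes all terms that are nonlinear in the curvature. The contribution of a corner comes from a Taylor coefficient of one determinant, built from two reflection operators with elementary kernels. The contribution of an edge comes from the same determinant, by differentiating in the opening angle at $\pi$. This extends to all orders a theorem of Looi and Sher, who found the corner term of order $t^{1/2}$. At order $t$, where the curvatures of the two edges first couple to each other, we reduce the corner term to a single integral. As applications, we show that annular sectors are spectrally determined among themselves, and that there is a domain with a curved edge which has all the heat invariants of a rectangle.
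\end{abstract}

\maketitle

\section{Introduction}

The coefficients in the short-time expansion of the heat trace are the most accessible spectral invariants of a domain, and they have been a basic tool in inverse spectral geometry since the work of Kac \cite{Kac} and of McKean and Singer \cite{MS}. For a smooth planar domain, all but the first are boundary integrals of polynomials in the curvature and its derivatives. These can be computed one after another \cite{SW,Smith,BG}. For a straight-sided polygon the expansion stops at the constant term \cite{vdBS}.

When the edges are curved and meet at corners, each vertex contributes at every order. Nursultanov, Rowlett and Sher \cite{NRS} proved that there is a complete expansion, possibly with logarithms, and computed it through the constant term. Looi and Sher \cite{LS} went on to order $t^{1/2}$, with error $O(t\log t)$. They expressed the Dirichlet corner term at that order as an integral of the sector heat kernel, found its sign, and evaluated it at the angles $\pi/N$. Some higher corner terms at right angles have been read off from separable examples \cite{AD,NPD}. The different problem of geodesic edges in a curved surface is treated in \cite{Ucar,Schueth}. In this paper we determine the whole expansion in the plane.

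Throughout, a \emph{curvilinear polygon} is a bounded Lipschitz domain $\Omega\subset\mathbb R^2$ whose boundary consists of finitely many edges, smooth up to their endpoints, meeting at vertices with interior angles $\alpha_j\in(0,2\pi)$. Each edge carries a Dirichlet or a Neumann condition. We write $\Delta\ge0$ for the Laplacian defined by the Dirichlet form, $H_\Omega(t)=\Tr e^{-t\Delta}$, and $\kappa$ for the boundary curvature, positive for a disk. In suitable polar coordinates at a vertex, the domain is
\[
\phi_+(r)<\theta<\alpha-\phi_-(r),\qquad
\phi_\pm(r)\sim\sum_{j\ge1}\phi_{\pm,j}\,r^j=\frac{\kappa_\pm}{2}r+\frac{\kappa_\pm'}{6}r^2+\cdots.
\]
Here $\kappa_\pm$ are the limiting curvatures, and primes denote arclength derivatives taken away from the vertex. We give $\phi_{\pm,j}$ and $\kappa^{(j-1)}$ the \emph{weight} $j$. A smooth boundary point can be regarded as a vertex of angle $\pi$. If one of its sides is described by $\phi$, the other is described by $\check\phi(r)=-\phi(-r)$.

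Our formula is built from integral operators on the half-line $0<\nu<\infty$. The letter $\nu$ also denotes multiplication by the variable. For $\Re z>0$ let $[r^z]$ and $\{r^z\}$ have the kernels
\begin{equation}\label{eq:kernel}
[r^z](\nu,\nu')=\frac{2^{z-2}\sqrt{\nu\nu'\sinh\pi\nu\,\sinh\pi\nu'}}{\pi^2\,\Gamma(z)}\prod_{\pm,\pm}\Gamma\Big(\frac{z\pm i\nu\pm i\nu'}{2}\Big),
\qquad
\{r^z\}=\frac{\nu^2+\nu'^2+z^2}{2}\,[r^z].
\end{equation}
These are elementary functions when $z$ is a positive integer. Extend both brackets linearly to formal power series in $r$ without constant term. The \emph{reflection operator} of an edge is the formal series $R(\phi)$ given by
\begin{equation}\label{eq:R}
\begin{aligned}
&\text{Dirichlet:}& R(\phi)&=-U(-\phi)^{-1}U(\phi),& U(\phi)&=1+\sum_{j\ge1}\frac{[\phi^j]\,\nu^j}{j!};\\
&\text{Neumann:}& R(\phi)&=U(-\phi)^{-1}U(\phi),& U(\phi)&=\nu+\sum_{j\ge1}\frac{\{\phi^j\}\,\nu^{j-1}}{j!}.
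\end{aligned}
\end{equation}
At a vertex put $R_\pm=R(\phi_\pm)$ and $q=e^{-\alpha\nu}$. Let $\varsigma=1$ if the two edges carry the same boundary condition and $\varsigma=-1$ if they do not. Define
\begin{equation}\label{eq:T}
\cT(\alpha;\phi_+,\phi_-)=-\log\frac{\det(1-R_+qR_-q)}{\det(1-\varsigma q^2)}
:=\sum_{n\ge1}\frac1n\Tr\Big((R_+qR_-q-\varsigma q^2)(1-\varsigma q^2)^{-1}\Big)^n,
\end{equation}
where the trace is the integral of the kernel over the diagonal. For $k\geq1$ set
\[
I_k(\alpha;\phi_+,\phi_-)=\frac{1}{\Gamma(k/2)}\times\big(\text{the part of $\cT(\alpha;\phi_+,\phi_-)$ of weight $k$}\big).
\]
Thus $I_k$ is a polynomial in the $\phi_{\pm,j}$. Its coefficients are finite sums of integrals of elementary functions in at most $k$ variables. These integrals converge absolutely (Section \ref{ss:KL}), so no renormalization is involved. Our main theorem expresses the heat invariant of order $t^{k/2}$ through $I_k$ alone.

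\begin{theorem}\label{thm:main}
Let $\Omega$ be a curvilinear polygon, with a Dirichlet or Neumann condition on each edge. Then $H_\Omega(t)\sim\sum_{k\ge-2}a_{k/2}\,t^{k/2}$ as $t\to0$, and for every $k\ge1$,
\begin{equation}\label{eq:ak}
a_{k/2}=\int_{\partial\Omega}\cB_{k/2}\,ds+\sum_j\cC_{k/2}(\alpha_j;\phi_{j,+},\phi_{j,-}).
\end{equation}
The corner term is
\begin{equation}\label{eq:C}
\begin{gathered}
\cC_{k/2}(\alpha;\phi_+,\phi_-)=I_k(\alpha;\phi_+,\phi_-)-E_k(\phi_+)-E_k(\phi_-),\\
E_k(\phi)=\tfrac12\big(I_k(\pi;\phi,\check\phi)+I_k(\pi;\phi,0)-I_k(\pi;\check\phi,0)\big).
\end{gathered}
\end{equation}
The edge density at a smooth boundary point with sides $\phi$ and $\check\phi$ is
\begin{equation}\label{eq:B}
\cB_{k/2}=-\frac\kappa2\,\frac{\partial}{\partial\alpha}\Big|_{\alpha=\pi}\big(I_k(\alpha;\phi,0)+I_k(\alpha;\check\phi,0)\big).
\end{equation}
In these formulas $\check\phi$ and the straight edge $0$ carry the same boundary condition as $\phi$.
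\end{theorem}

The three remaining coefficients $a_{-1},a_{-1/2},a_0$ are given in \cite{NRS}. Our second theorem evaluates \eqref{eq:C} through order $t$. Write $n_\alpha(\nu)=(e^{2\alpha\nu}-1)^{-1}$, and for a polynomial $p(\tau)$ put
\[
\mathcal Q_\alpha[p]=\frac1{480}\int_0^\infty
\frac{(\kappa_+^2+\kappa_-^2)\cosh\alpha\tau+2\kappa_+\kappa_-}{\sinh\alpha\tau\,\cosh^2(\pi\tau/2)}\;p(\tau)\,\tau\,d\tau .
\]

\begin{theorem}\label{thm:D}
The Dirichlet heat trace of a curvilinear polygon satisfies
\begin{align*}
H^D_\Omega(t)={}&\frac{|\Omega|}{4\pi t}-\frac{|\partial\Omega|}{8\sqrt{\pi t}}+\frac1{12\pi}\int_{\partial\Omega}\kappa\,ds+\sum_j\frac{\pi^2-\alpha_j^2}{24\pi\alpha_j}
+\sqrt t\,\Big(\frac1{256\sqrt\pi}\int_{\partial\Omega}\kappa^2ds+\sum_j\cC_{1/2}\Big)\\
&+t\,\Big(\frac1{315\pi}\int_{\partial\Omega}\kappa^3ds+\sum_j\cC_1\Big)+O(t^{3/2}),
\end{align*}
where, at a vertex of angle $\alpha$,
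\begin{align}
\cC_{1/2}&=\frac{\kappa_++\kappa_-}{2\sqrt\pi}\int_0^\infty\nu^2\tanh(\pi\nu)\,(n_\alpha-n_\pi)\,d\nu,\label{eq:C12}\\
\cC_1&=\frac{\pi^4-\alpha^4}{720\pi\alpha^4}(\kappa_+'+\kappa_-')+\mathcal Q_\alpha[p_D],
\qquad p_D(\tau)=\frac{\pi^4}{\alpha^4}-\tau^4.\label{eq:C1}
\end{align}
In particular,
\begin{equation}\label{eq:special}
\cC_1\big|_{\alpha=\pi/2}=\frac{\kappa_+^2+\kappa_-^2}{64}+\frac{3\kappa_+\kappa_-}{40\pi}+\frac{\kappa_+'+\kappa_-'}{48\pi},
\qquad
\cC_1\big|_{\alpha=\pi}=-\frac{(\kappa_+-\kappa_-)^2}{360\pi^2}.
\end{equation}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item The expansion has no logarithms. In particular the error in \cite[Theorem 1]{LS} is $O(t)$, as expected there. The sign law of \cite{LS} is visible in \eqref{eq:C12}.
\item By \eqref{eq:special}, a jump of curvature on a $C^1$ boundary contributes at order $t$, with a negative sign. It contributes nothing at order $t^{1/2}$.
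\item Formula \eqref{eq:B} also applies to smooth domains, and this gives a check. Differentiating \eqref{eq:C12} and \eqref{eq:C1} at $\alpha=\pi$ returns the classical constants $1/(256\sqrt\pi)$ and $1/(315\pi)$ of \cite{SW}. The value $1/64$ in \eqref{eq:special} agrees with separation of variables on the half-disk.
\item For $k\ge3$ we leave $I_k$ as a sum of multiple integrals. We do not know how far these can be reduced.
\end{itemize}
\end{remark}

\subsection{The Neumann case}

Theorem \ref{thm:main} treats both boundary conditions at once, and the Neumann integrals can be evaluated in the same way.

\begin{proposition}\label{prop:N}
The expansion in Theorem \ref{thm:D} holds for the Neumann heat trace after the following changes. The perimeter term changes sign, the constants in front of $\int\kappa^2$ and $\int\kappa^3$ become $5/(256\sqrt\pi)$ and $1/(45\pi)$, and
\begin{align*}
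\cC^N_{1/2}&=\frac{\kappa_++\kappa_-}{2\sqrt\pi}\int_0^\infty\big(\nu^2+\tfrac12\big)\tanh(\pi\nu)\,(n_\alpha-n_\pi)\,d\nu,\\
\cC^N_1&=\Big(\frac{\pi^4-\alpha^4}{720\pi\alpha^4}+\frac{\pi^2-\alpha^2}{36\pi\alpha^2}\Big)(\kappa_+'+\kappa_-')+\frac{\pi^2(\kappa_++\kappa_-)^2}{256\,\alpha^2}+\mathcal Q_\alpha[p_N],
\end{align*}
where $p_N(\tau)=p_D(\tau)+5(1+\tau^2)\big(\frac{\pi^2}{\alpha^2}-\frac{3+\tau^2}{2}\big)$.
\end{proposition}

The first formula is the Neumann factorization anticipated in \cite{LS}. For the corner of the unit half-disk it gives their value $3/(32\sqrt\pi)$.

\subsection{Inverse spectral applications}

Extending a theorem of Enciso and G\'omez-Serrano \cite{EGS}, Looi and Sher proved that a curvilinear polygon which is Dirichlet isospectral to a polygon has straight edges, provided that $(\pi-\alpha)(\kappa_++\kappa_-)\ge0$ at each vertex. Their proof uses only $a_{1/2}$. With all the invariants available, one might hope to drop the sign condition. The heat invariants do not allow this.

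\begin{proposition}\label{prop:fake}
There are a curvilinear polygon $\Omega$ with a curved edge and a rectangle $\Omega'$ such that $H^D_\Omega(t)-H^D_{\Omega'}(t)=O(t^\infty)$.
\end{proposition}

\begin{proof}
By \eqref{eq:C} and \eqref{eq:second} below, the coefficient of $\phi_{+,k}$ in $\cC_{k/2}$ is
\[
\ell_k(\alpha)=\frac{2}{\Gamma(k/2)}\int_0^\infty[r^k](\nu,\nu)\,\nu\,(n_\alpha-n_\pi)\,d\nu .
\]
The kernel is positive, so $\ell_k:=\ell_k(\pi/2)>0$. Let $\Omega_f=\{0<x<2,\ f(x)<y<1\}$, where $f$ is smooth, supported in $[0,1]$, small in $H^2$, and $f(0)=f'(0)=0$. Theorem \ref{thm:main} gives
\[
a_{k/2}(\Omega_f)=\ell_k\frac{f^{(k+1)}(0)}{(k+1)!}+N_k(f).
\]
Here $N_k$ is continuous in the $H^{k+1}$ norm and bounded on bounded sets. Indeed, the rest of the corner term involves at most $k$ derivatives of $f$, while $\cB_{k/2}$ involves at most $k+1$ and is at most quadratic in the highest one.

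Fix a small $\eta>0$, a nonzero $f_*\in C_c^\infty(\frac12,1)$ with $\|f_*\|_{H^2}\le\eta$, and a cutoff $\chi$ supported in $[0,\frac12]$ and equal to $1$ near $0$. The function $g_k=x^{k+1}\chi(x/\delta_k)$ has $H^{k+1}$ norm $O(\delta_k^{1/2})$ as $\delta_k\to0$. Put $f_c=f_*+\sum_{k\geq1}c_kg_k$ for $|c_k|\le M_k$, where $M_1,\delta_1,M_2,\delta_2,\dots$ are chosen in this order as follows. We always take $\delta_k\le1$ so small that $M_k\|g_k\|_{H^{k+1}}\le2^{-k}\eta$. Then $\|f_c\|_{H^{k+1}}$ has a bound that depends only on the choices with index less than $k$. So we can take $M_k\ge|N_k(f_c)|/\ell_k$ for all $c$, whatever the later choices are.

Each $f_c$ is smooth, and $c\mapsto(-N_k(f_c)/\ell_k)_{k\ge1}$ maps the compact convex set $\prod_k[-M_k,M_k]$ continuously to itself. By the Schauder--Tychonoff theorem it has a fixed point. The corresponding domain has $a_{k/2}=0$ for all $k\ge1$, and $a_0=1/4$. Its area and perimeter are close to $2$ and $6$, so they are those of some rectangle.
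\end{proof}

We do not claim that these domains are isospectral. Whether the sign condition can be dropped for isospectral domains is not settled here.

\subsection{Annular sectors}

Looi and Sher observed that two noncongruent annular sectors can share their invariants through order $t^{1/2}$, and asked whether this family contains isospectral pairs. The next invariant answers the question.

\begin{proposition}\label{prop:annular}
Two annular sectors with the same Dirichlet heat invariants through order $t$ are congruent.
\end{proposition}

\begin{proof}
For the sector $\{r_1<r<r_2,\ 0<\theta<\beta\}$ put $d=r_2-r_1$, $e=\beta(r_1+r_2)/2$ and $p=r_1r_2$. These numbers determine the sector. The area is $de$, the perimeter is $2(d+e)$, and Theorem \ref{thm:D} gives
\[
-128\sqrt\pi\,a_{1/2}=\frac{8d-e}{p},\qquad 32a_1=\frac{d^2-cde}{p^2}+\frac2p,\qquad c=\frac{64}{315\pi}.
\]
The unordered pair $\{d,e\}$ is thus determined. If two sectors have the same ordered pair, then $a_{1/2}$ determines $p$ unless $e=8d$. In that case $a_1$ is strictly decreasing in $p$, because $8c<1$.

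It remains to exclude a pair with data $(d,e,p)$ and $(e,d,\tilde p)$, where $d>e$. Equality of $a_{1/2}$ gives $K:=(8d-e)/p=(8e-d)/\tilde p>0$, so $d<8e$ and $p>\tilde p$. Then
\[
32(a_1-\tilde a_1)=\frac2p-\frac2{\tilde p}+K^2\,\frac{(d^2-e^2)\big(d^2+e^2-(16-63c)de\big)}{(8d-e)^2(8e-d)^2}<0,
\]
since $d/e+e/d<9<16-63c$.
\end{proof}

\subsection{Plan of the paper}

In Section \ref{sec:local} a scaling argument shows that the expansion exists and that the corner terms are polynomials in the jets of the edges. They can therefore be computed by perturbing a straight sector.

Section \ref{sec:sector} carries out the perturbation to all orders. We cut the sector along an interior ray and express the variation of $\log\det(\Delta+\lambda)$ through Dirichlet-to-Neumann maps, in the spirit of the gluing formula of Burghelea, Friedlander and Kappeler \cite{BFK}. We compute these maps with the Kontorovich--Lebedev transform, a classical tool for straight sectors \cite{vdBS,NRS}, and with a Taylor expansion of the boundary condition of the kind used by Craig and Sulem \cite{CS}. The resulting determinant \eqref{eq:T} has the form of the scattering formula for Casimir energies \cite{Rahi}, which was applied to straight wedges in \cite{Maghrebi}. This determines the corner term up to an angle-independent polynomial for each edge.

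In Section \ref{sec:edge} we find those polynomials and the edge density by sliding a vertex of angle $\pi$ along an edge. This completes the proof of Theorem \ref{thm:main}. Section \ref{sec:eval} evaluates the integrals for $k=1,2$.

\section{The local structure of the expansion}\label{sec:local}

We begin with the dependence of the heat operator on the metric. Fix a bounded Lipschitz domain, a form domain $V$ with $H^1_0\subset V\subset H^1$, and a uniformly elliptic real metric $g_0$ with bounded coefficients. For complex symmetric $g$ close to $g_0$ in $L^\infty$, let $Q$ and $m$ be the Dirichlet form and the $L^2$ form of $g$, regarded as maps $V\to V^*$. Let $\Delta_g=m^{-1}Q$.

\begin{lemma}\label{lem:holo}
On a small $L^\infty$ ball about $g_0$, the operator $e^{-t\Delta_g}$ is a holomorphic function of $g$ with values in the trace class, with trace norm at most $Ct^{-2}e^t$.
\end{lemma}

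\begin{proof}
On the contour $z=-1+se^{\pm i\pi/4}$, $s\ge0$, the Lax--Milgram lemma bounds $(Q-zm)^{-1}:V^*\to V$ uniformly. The inclusions $V\to L^2\to V^*$ lie in the Schatten class $\mathcal S_4$. Hence $(\Delta_g-z)^{-1}$ is holomorphic in $g$ and uniformly bounded in Hilbert--Schmidt norm. Integrating Cauchy's formula by parts expresses $e^{-t\Delta_g}$ as a constant times $t^{-1}\int e^{-tz}(\Delta_g-z)^{-2}dz$.
\end{proof}

By Cauchy's estimates, if $g$ depends smoothly on parameters in $L^\infty$ and $f$ is bounded, then all parameter derivatives of $\Tr(fe^{-t\Delta_g})$ are $O(t^{-2}e^t)$. We combine this with the Landau--Kolmogorov inequalities in the following form, which we call \emph{interpolation}. If a function on a compact box is $O(\rho^{-N})$ as $\rho\to\infty$, and each of its derivatives is $O(\rho^4)$, then each of its derivatives is $O(\rho^{1-N})$.

We also use two standard facts. The first is locality, a consequence of finite propagation speed \cite{CGT}. If two curvilinear polygons and their boundary conditions coincide on a fixed neighborhood of the support of $f$, then their traces $\Tr(fe^{-t\Delta})$ differ by $O(t^\infty)$. The second is the expansion at a smooth boundary \cite{BG,Gilkey}. If $f$ is smooth and vanishes near the vertices, then
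\begin{equation}\label{eq:smooth}
\Tr(fe^{-t\Delta})\sim\sum_{k\ge-2}t^{k/2}\cA_k(f),
\end{equation}
where $\cA_{-2}(f)=\frac1{4\pi}\int_\Omega f$ and, for $k\ge-1$,
\[
\cA_k(f)=\int_{\partial\Omega}\Big(\cB^0_{k/2}f+\sum_{j=1}^{k+1}b_{k,j}\,\partial_n^jf\Big)ds.
\]
The coefficients $\cB^0_{k/2}$ and $b_{k,j}$ are universal polynomials in $\kappa,\kappa',\dots$ of weights $k+1$ and $k+1-j$. They depend on the boundary condition but not on the orientation of the edge. Both facts hold uniformly for data in bounded subsets of $C^\infty$. Note that $\cA_k(f)$ also makes sense when $f$ is constant near each vertex.

By a \emph{smooth family} we mean a family of curvilinear polygons whose edges depend smoothly on finitely many parameters, and which are the images of a fixed one under edge-preserving bi-Lipschitz maps depending smoothly on the parameters in $W^{1,\infty}$.

\begin{proposition}\label{prop:local}
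For $k\geq0$ there are polynomials $\cC^0_{k/2}(\alpha;\phi_+,\phi_-)$ of weight $k$, with coefficients depending on the two boundary conditions and smoothly on $\alpha$, such that
\[
H_\Omega(t)\sim\sum_{k\ge-2}t^{k/2}\cA_k(1)+\sum_{k\ge0}t^{k/2}\sum_j\cC^0_{k/2}(\alpha_j;\phi_{j,+},\phi_{j,-}).
\]
They are unchanged when the two edges are interchanged. For a smooth family, the expansion may be differentiated term by term in the parameters any number of times.
\end{proposition}

\begin{proof}
Fix a vertex, a large integer $N$, and a smooth function $\chi(r)$ equal to $1$ for $r\le\frac12$ and to $0$ for $r\ge1$. For small $\delta\ge0$ let
\[
M_\delta=\{0<r<5,\ \phi_+(\delta r)<\theta<\alpha-\phi_-(\delta r)\},
\]
with a Dirichlet condition on $r=5$. For $\rho\ge1$ put
\[
\Psi(\delta,\rho)=\Tr\big(\chi e^{-\rho^{-2}\Delta_{M_\delta}}\big)-\sum_{k=-2}^{N-1}\rho^{-k}\cA_k^{M_\delta}(\chi).
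\]
Rescaling $\theta$ affinely for each $r$ identifies $M_\delta$ with a fixed sector. The resulting metric depends smoothly on $(\delta,\alpha)$ in $L^\infty$, and its $j$th derivative in $\delta$ at $\delta=0$ is a polynomial of weight $j$ in the $\phi_{\pm,i}$. By Lemma \ref{lem:holo}, all derivatives of $\Psi$ in $(\delta,\alpha)$ are $O(\rho^4)$. By the chain rule, $\Psi_k(\rho)=\partial_\delta^k\Psi(0,\rho)/k!$ is a polynomial of weight $k$.

For $1\le c\le2$, the dilate $cM_{c\delta}$ agrees with $M_\delta$ in $r<5$. Scaling, locality, and \eqref{eq:smooth} for the function $\chi(r/c)-\chi(r)$ give
\begin{equation}\label{eq:scale}
\Psi(c\delta,c\rho)-\Psi(\delta,\rho)=O(\rho^{-N})
\end{equation}
uniformly. By interpolation, $c^k\Psi_k(c\rho)-\Psi_k(\rho)=O(\rho^{1-N})$, with all derivatives in $\alpha$. So for $k<N-1$ there is a polynomial $\cC^0_{k/2}$, smooth in $\alpha$, with
\[
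\rho^k\Psi_k(\rho)=\cC^0_{k/2}+O(\rho^{k+1-N}).
\]
Increasing $N$ changes the left side by $O(\rho^{k-N})$, so $\cC^0_{k/2}$ does not depend on $N$. It is symmetric in the two edges because $\Psi$ is.

Let $h=\sqrt t$ and fix a small $\delta_0>0$. Locality and \eqref{eq:smooth} give
\[
H_\Omega(t)=\sum_{k<N}h^k\cA_k(1)+\sum_{\text{vertices}}\Psi(\delta_0,\delta_0/h)+O(h^N).
\]
Summing \eqref{eq:scale} over dyadic scales replaces $\Psi(\delta_0,\delta_0/h)$ by $\Psi(h^{1/2},h^{-1/2})$ with error $O(h^{N/2})$. By Taylor's formula in $\delta$,
\[
\Psi(h^{1/2},h^{-1/2})=\sum_{k<N-1}h^k\cC^0_{k/2}+O(h^{(N-5)/2}).
\]
Since $N$ is arbitrary, the expansion follows. In a smooth family the coefficients are smooth and the remainders are locally uniform. Lemma \ref{lem:holo} and interpolation then give the last assertion.
\end{proof}

\section{The sector model and the reflection formula}\label{sec:sector}

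The aim of this section is the following statement.

\begin{proposition}\label{prop:reflection}
For each $k\ge1$ and each of the two boundary conditions there is a polynomial $e_k(\phi)$ of weight $k$, independent of $\alpha$, such that
\[
\cC^0_{k/2}(\alpha;\phi_+,\phi_-)=I_k(\alpha;\phi_+,\phi_-)+e_k(\phi_+)+e_k(\phi_-).
\]
\end{proposition}

\subsection{The Kontorovich--Lebedev transform}\label{ss:KL}

Put $x=\log r$. The equation $(\Delta+1)u=0$ becomes $\partial_\theta^2u=Lu$, where $L=-\partial_x^2+e^{2x}$. The Kontorovich--Lebedev transform
\[
\hat u(\nu)=\frac{\sqrt{2\nu\sinh\pi\nu}}{\pi}\int_{\mathbb R}K_{i\nu}(e^x)u(x)\,dx
\]
is unitary from $L^2(\mathbb R)$ to $L^2(0,\infty)$ and takes $L$ to $\nu^2$. We use it to identify the two spaces. Multiplication by a function $\psi(r)$ has the kernel
\[
[\psi](\nu,\nu')=\frac{2}{\pi^2}\sqrt{\nu\nu'\sinh\pi\nu\,\sinh\pi\nu'}\int_0^\infty K_{i\nu}(r)K_{i\nu'}(r)\psi(r)\frac{dr}{r}.
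\]
We write $\{\psi\}$ for the kernel of
\begin{equation}\label{eq:brace}
\psi L-\psi_x\partial_x=\tfrac12(\psi L+L\psi+\psi_{xx}).
\end{equation}
By \cite[6.576.4]{GR}, these definitions agree with \eqref{eq:kernel} for $\psi=r^z$.

A \emph{profile} is a smooth compactly supported function on $[0,\infty)$ that vanishes at $0$. We call a continuous kernel $K$ \emph{tame} if there is a number $c$ such that, for every $n$,
\[
|K(\nu,\nu')|\le C_n\,\nu\nu'(1+\nu+\nu')^c(1+|\nu-\nu'|)^{-n}.
\]

\begin{lemma}\label{lem:tame}
The kernels $[r^j]$, $j\geq1$, are tame. If $\psi\sim\sum\psi_jr^j$ is a profile and $N\ge0$, then
\[
\mu^{N+1/2}\Big([\psi(\cdot/\mu)]-\sum_{j=1}^N\psi_j\mu^{-j}[r^j]\Big)
\]
is tame, uniformly in $\mu\ge1$. The same statements hold for the braces.
\end{lemma}

\begin{proof}
Fix $\Re z>0$ and let $y=\Im z$. By Stirling's formula, the quotient of Gamma functions in \eqref{eq:kernel} is bounded by a polynomial times
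\[
\exp\Big(\frac\pi2\big(|y|-\max(|y|,\nu+\nu')-\max(|y|,|\nu-\nu'|)\big)\Big).
\]
The square root is at most $\pi\nu\nu'e^{\pi(\nu+\nu')/2}$. Therefore
\[
|[r^z](\nu,\nu')|\le C\nu\nu'(1+|y|+\nu+\nu')^c\,e^{-\frac\pi2(|\nu-\nu'|-|y|)_+}.
\]
So $[r^z]$ is tame, with constants $C_n$ that grow polynomially in $y$. The Mellin transform $\tilde\psi(z)=\int_0^\infty\psi(r)r^{-z-1}dr$ continues meromorphically, with simple poles at the positive integers, and decreases rapidly on vertical lines. Mellin inversion and a shift of contour give
\[
\psi(r/\mu)-\sum_{j=1}^N\psi_j\mu^{-j}r^j=\frac1{2\pi i}\int_{\Re z=N+1/2}\tilde\psi(z)\mu^{-z}r^z\,dz,
\]
and the assertion follows. The braces only add a polynomial factor.
\end{proof}

Each term in the expansion of \eqref{eq:T} is an integral of a cyclic product of tame kernels, separated by multipliers of polynomial growth. The multiplier between two consecutive kernels is $O(\nu^{-2})$ at $0$, since it contains at most one factor $\nu^{-1}$ from \eqref{eq:R} and at most one factor $(1-\varsigma q^2)^{-1}$. The two adjacent kernels compensate for this. At least one multiplier contains $q$ and so decays exponentially, and the off-diagonal decay of the kernels controls the other variables. Hence all these integrals converge absolutely and are smooth in $\alpha$.

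The same argument defines $\cT(\alpha;\eps_+\phi_+,\eps_-\phi_-)$ for profiles $\phi_\pm$, as a formal power series in $\eps=(\eps_+,\eps_-)$. By Lemma \ref{lem:tame}, coefficient by coefficient in $\eps$,
\begin{equation}\label{eq:Tasymp}
\cT\big(\alpha;\eps_+\phi_+(\cdot/\mu),\eps_-\phi_-(\cdot/\mu)\big)\sim\sum_{k\ge1}\Gamma(k/2)\,\mu^{-k}I_k(\alpha;\eps_+\phi_+,\eps_-\phi_-),\qquad\mu\to\infty.
\end{equation}

\subsection{Cutting the sector}

Fix $0<\beta<\alpha<2\pi$ and nonnegative profiles $\phi_\pm$ supported in $[0,1]$. For small $\eps$ let
\[
W=\{r>0,\ \eps_+\phi_+(r)<\theta<\alpha-\eps_-\phi_-(r)\}.
\]
The ray $\Sigma=\{\theta=\beta\}$ divides $W$ into the parts $W_+$, where $\theta<\beta$, and $W_-$. On these we impose a Dirichlet condition along $\Sigma$. We write $0_D$ for a straight Dirichlet edge. Let $S$ and $S_+$ be the parts of $W$ and $W_+$ in $r<3$, with a Dirichlet condition on $r=3$.

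Pull all these domains back to $\eps=0$ by the map
\[
(r,\theta)\mapsto\big(r,\ \theta+\eps_+\phi_+(r)\eta(\theta)-\eps_-\phi_-(r)\eta(\alpha-\theta)\big),
\]
where $\eta$ is smooth, equals $1$ near $0$, and is supported in $\theta<\frac12\min(\beta,\alpha-\beta)$. On each domain we obtain an operator $A=Q+\lambda m:V\to V^*$, holomorphic for small complex $\eps$. We take $\lambda\ge1$ and denote the inverses by $G_W$, $G_{W_\pm}$, $G_S$ and $G_{S_+}$, extending functions by zero across $\Sigma$ where necessary. A dot denotes $\partial/\partial\eps_+$. The coefficients of $\dot A$ are supported in $\{r\le1,\ \theta<\beta/2\}$ and are the same on $W$, $W_+$, $S$ and $S_+$.

Let $Z$ be the space of traces on $\Sigma$ of functions in the form domain of $W$. Let $\cP f$ be the function with trace $f\in Z$ that solves $Au=0$ in $W_+$ and in $W_-$. Then
\[
\Lambda=\cP^tA\cP=\Lambda_++\Lambda_-:Z\to Z^*
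\]
is the sum of the Dirichlet-to-Neumann maps of $W_+$ and $W_-$.

\begin{lemma}\label{lem:cut}
The operator $\dot\Lambda$ is holomorphic in $\eps$ with values in the trace class. As $\lambda\to\infty$,
\begin{equation}\label{eq:cut}
\Tr(\Lambda^{-1}\dot\Lambda)\sim-\sum_{k\ge1}\Gamma(k/2)\lambda^{-k/2}\,\partial_{\eps_+}\Big(\cC^0_{k/2}(\alpha;\eps_+\phi_+,\eps_-\phi_-)-\cC^0_{k/2}(\beta;\eps_+\phi_+,0_D)\Big),
\end{equation}
in the sense that this holds for each Taylor coefficient at $\eps=0$, up to an affine function of $\lambda$.
\end{lemma}

\begin{proof}
\emph{Step 1: a trace class bound.} Consider the $H^1$ solutions of $Au=0$ in $\{r<2,\ 0<\theta<\beta\}$ that satisfy the boundary condition on $\theta=0$. We claim that on this space the map $u\mapsto\dot Au\in V^*$ is trace class, with trace norm bounded polynomially in $\lambda$ and uniformly for small complex $\eps$.

To see this, divide the support of $\dot A$ into boxes of unit length in $x=\log r$. On the box at position $x\le0$, the form $\dot A$ is a bilinear expression in $(\nabla_{x,\theta}u,\ \lambda^{1/2}e^xu)$ with coefficients $O(e^x)$. The equation is uniformly elliptic in $(x,\theta)$. Elliptic regularity therefore bounds the $H^3$ norm of this vector on the box by a power of $\lambda$ times the energy norm of $u$ on a larger box. (In the Neumann case apply it to $u$ minus its mean.) The inclusion $H^3\to L^2$ on a box is trace class, and the factors $e^x$ are summable. This proves the claim.

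It follows that $\dot A\cP$, $\dot A(G_W-G_{W_+})$ and $\dot A(G_S-G_{S_+})$ are trace class. They are holomorphic in operator norm and locally bounded in trace norm, hence holomorphic in trace norm.

\emph{Step 2: reduction to resolvents.} The form domain of $W$ is the $A$-orthogonal sum of the form domains of $W_\pm$ and the range of $\cP$. Thus $G_W=G_{W_+}+G_{W_-}+\cP\Lambda^{-1}\cP^t$. Since $\dot\cP f$ vanishes on $\Sigma$, we have $\dot\Lambda=\cP^t\dot A\cP$, which proves the first assertion. Also $\dot AG_{W_-}=0$. Hence
\[
\Tr(\Lambda^{-1}\dot\Lambda)=\Tr\dot A(G_W-G_{W_+}).
\]

\emph{Step 3: truncation.} The last trace can be computed on the space of functionals $f$ supported in $r\le1$, since this space contains the range of $\dot A$. For small $c>0$, conjugation by $\exp(c\sqrt\lambda\min(r,2))$ preserves the coercivity of $A$. So $G_Wf$ is exponentially small in $\sqrt\lambda$ on $r\geq2$. If $\zeta(r)$ is a cutoff equal to $1$ for $r\le2$ and supported in $r<3$, then $\zeta G_Wf-G_Sf=G_S[A,\zeta]G_Wf$ is exponentially small and solves the homogeneous equation in $r<2$. The same holds for $W_+$ and $S_+$. By Step 1,
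\[
\Tr(\Lambda^{-1}\dot\Lambda)=\Tr\dot A(G_S-G_{S_+})+O(\lambda^{-\infty}).
\]
This is uniform for small complex $\eps$, so it holds for each Taylor coefficient.

\emph{Step 4: comparison with heat traces.} Let $\eps$ be real, and let $(\lambda_j,u_j)$ be the eigenvalues and normalized eigenfunctions of $S$. Put $\gamma_j=(\dot Q-\lambda_j\dot m)(u_j,u_j)=O(1+\lambda_j)$. First-order perturbation theory gives
\begin{equation}\label{eq:firstvar}
\dot H_S(t)=-t\sum_je^{-t\lambda_j}\gamma_j.
\end{equation}
The operator $\partial_\lambda^2(\dot AG_S)=2\dot AG_SmG_SmG_S-2\dot mG_SmG_S$ is trace class, because $m$ and $\dot m$ are Hilbert--Schmidt from $V$ to $V^*$. Its trace is $2\sum_j\gamma_j(\lambda+\lambda_j)^{-3}$. The same formulas hold on $S_+$. Consequently the two functions
\[
\Tr\dot A(G_S-G_{S_+})\qquad\text{and}\qquad-\int_0^\infty e^{-\lambda t}\big(\dot H_S-\dot H_{S_+}\big)\frac{dt}{t}
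\]
have the same second derivative for large $\lambda$, provided the integral converges at $t=0$.

Now apply Proposition \ref{prop:local} to $\dot H_S-\dot H_{S_+}$. The terms $\cA_k(1)$ cancel, and the outer corners and the terms $\cC_0^0$ do not depend on $\eps$. Only the corner terms at the origin with $k\ge1$ remain. So the integral converges, and termwise integration gives \eqref{eq:cut}. Lemma \ref{lem:holo} and Proposition \ref{prop:local} justify this for all derivatives in $\eps$.
\end{proof}

\subsection{The Dirichlet-to-Neumann maps}

We now compute the left side of \eqref{eq:cut} in a second way. A dilation reduces $\lambda=\mu^2$ to $\lambda=1$ and replaces $\phi_\pm$ by $\phi_\pm(\cdot/\mu)$. So in the next lemma $\lambda=1$, and $\phi_\pm$ are arbitrary nonnegative profiles.

\begin{lemma}\label{lem:DtN}
The series $\cT$ is unchanged when the two edges are interchanged. As formal power series in $\eps$,
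\begin{equation}\label{eq:DtNtrace}
\Tr(\Lambda^{-1}\dot\Lambda)=-\partial_{\eps_+}\Big(\cT(\alpha;\eps_+\phi_+,\eps_-\phi_-)-\cT(\beta;\eps_+\phi_+,0_D)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $R_\pm=R(\eps_\pm\phi_\pm)$, $q_+=e^{-\beta\nu}$, $q_-=e^{-(\alpha-\beta)\nu}$ and $M_\pm=q_\pm R_\pm q_\pm$. We claim that the Taylor series of $\Lambda_\pm$ is
\begin{equation}\label{eq:DtN}
\Lambda_\pm=\nu(1-M_\pm)(1+M_\pm)^{-1}.
\end{equation}
At $\eps=0$ this is separation of variables. In that case $\Lambda$ is multiplication by a function $\ell(\nu)\ge c\min(\nu,\nu^2)$, and $Z=L^2(\ell\,d\nu)$.

It suffices to prove the claim for $\Lambda_+$. Write $\phi=\eps_+\phi_+$, take $f$ with $\hat f\in C_c(0,\infty)$, and form the series $w=(1+M_+)^{-1}f$ and $v=R_+q_+w$. Their coefficients are bounded, rapidly decreasing functions of $\nu$. Indeed, the multiplier to the left of each tame kernel is $O(\nu^{-1})$ at $0$. The singular factor is $(1-q_+^2)^{-1}$ in the Dirichlet case and $\nu^{-1}$ in the Neumann case. Discard the terms of order $\eps_+^N$ and higher from both series, and set
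\[
u=e^{-\theta\nu}v+e^{-(\beta-\theta)\nu}w,\qquad0\le\theta\le\beta .
\]
This is a finite energy solution in the straight sector, equal to $f$ on $\Sigma$. All its derivatives in $(x,\theta)$ are square integrable over the support of $\phi$. For $\eps_+\geq0$ it restricts to $W_+$, because $\phi_+\ge0$.

Expand the boundary data of $u$ on $\theta=\phi$ by Taylor's formula at $\theta=0$. For the Neumann data we use \eqref{eq:brace} with $\psi=\phi^j/j!$. With the respective operators $U$ from \eqref{eq:R}, we find
\[
u\big|_{\theta=\phi}\equiv U(-\phi)v+U(\phi)q_+w,\qquad
(u_\theta-\phi_xu_x)\big|_{\theta=\phi}\equiv-U(-\phi)v+U(\phi)q_+w
\]
modulo $O(\eps_+^N)$. By the definition of $R_+$, the relevant expression vanishes to this order. Every term of the remaining error contains a factor $\phi$ or $\phi_x$. So the error is $O(\eps_+^N)$ in $e^xH^1(\mathbb R)$, and it vanishes for large $x$. By the energy estimate, $u$ differs from the exact solution by $O(\eps_+^N)$ in energy norm. Therefore
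\[
\Lambda_+f=u_\theta|_\Sigma+O(\eps_+^N)=\nu(w-q_+v)+O(\eps_+^N)
\]
in $Z^*$. Since $\Lambda_+$ is holomorphic in $\eps_+$ and such $f$ are dense in $Z$, this proves \eqref{eq:DtN}.

Write \eqref{eq:DtN} as $\Lambda_\pm=2\nu(1+M_\pm)^{-1}-\nu$ and expand. Each coefficient of positive order is a sum of products of tame kernels in which the two outer multipliers are bounded at $0$ and exponentially decreasing. Its kernel is thus continuous, rapidly decreasing, and $O(\nu\nu')$. Since $\ell^{-1}=O(\nu^{-2})$ at $0$, each Taylor coefficient of $\Tr(\Lambda^{-1}\dot\Lambda)$ is a finite sum of absolutely convergent cyclic integrals. Here we used that the trace of a trace class operator with continuous kernel is its integral over the diagonal.

By dominated convergence, it now suffices to prove the lemma with all integration variables restricted to an interval $[\delta,\delta^{-1}]$. The constant terms of the series we invert are then boundedly invertible multipliers, and the other coefficients have continuous kernels on a compact square. The trace is cyclic on such operators. So $F\mapsto\Tr(F^{-1}\dot F)$ takes products to sums, and it takes the same value on $1-BC$ as on $1-CB$. For $F=1-R_+qR_-q$ its value is $-\partial_{\eps_+}\cT$, and likewise for $\eps_-$. This gives the symmetry of $\cT$. Finally, \eqref{eq:DtN} gives
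\[
\Lambda=2\nu\,(1+M_+)^{-1}(1-M_+M_-)(1+M_-)^{-1}.
\]
The factor $1-M_+M_-$ is conjugate by $q_+$ to $1-R_+qR_-q$. The factor $1+M_+$ is conjugate to $1-R_+q_+R(0_D)q_+$, because $R(0_D)=-1$. The other factors do not depend on $\eps_+$. This proves \eqref{eq:DtNtrace}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reflection}]
Let $F=\cC^0_{k/2}-I_k$. Compare the coefficients of $\lambda^{-k/2}$ in \eqref{eq:cut} and in \eqref{eq:DtNtrace}, using \eqref{eq:Tasymp}. We obtain an identity between polynomials in $\eps$:
\[
\partial_{\eps_+}F(\alpha;\eps_+\phi_+,\eps_-\phi_-)=\partial_{\eps_+}F(\beta;\eps_+\phi_+,0_D).
\]
Since $k\geq1$, the polynomial $F$ vanishes when both edges are straight. Integration therefore gives
\[
F(\alpha;\phi_+,\phi_-)-F(\alpha;0,\phi_-)=F(\beta;\phi_+,0_D).
\]
Every finite jet with positive linear coefficient is the jet of a nonnegative profile, so this polynomial identity holds for all jets. It holds whenever $\beta<\alpha<2\pi$, so its right side is independent of $\beta$. Call it $e_k(\phi_+)$. Interchanging the edges gives $F(\alpha;0,\phi_-)=e_k(\phi_-)$.
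\end{proof}

\section{The edge contribution}\label{sec:edge}

Fix $k\geq1$. On an oriented edge, let $\phi^s$ describe the side of the point $s$ that lies in the direction of increasing arclength.

The splitting \eqref{eq:ak} is not unique, because a derivative can be moved from the edge density to the endpoints. We use this freedom as follows. Put
\[
o(\phi)=\tfrac12\big(\cC^0_{k/2}(\pi;\phi,0)-\cC^0_{k/2}(\pi;\check\phi,0)\big),\qquad
\cC=\cC^0_{k/2}-o(\phi_+)-o(\phi_-),\qquad
\cB=\cB^0_{k/2}-\partial_s\,o(\phi^s).
\]
Since $o(\check\phi)=-o(\phi)$, the density $\cB$ does not depend on the orientation. The two ends of an edge $0\le s\le l$ are described by $\phi^0$ and $\check\phi^l$, and $o(\phi^0)+o(\check\phi^l)=-\int_0^l\partial_so(\phi^s)\,ds$. So \eqref{eq:ak} holds with $\cB$ and $\cC$. By construction,
\begin{equation}\label{eq:even}
\cC(\pi;\phi,0)=\cC(\pi;\check\phi,0).
\end{equation}

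The next lemma shows that the corner term determines the edge density. Continue an arc by its tangent line. To first order, moving the junction along the arc has the same effect as turning the line about the junction.

\begin{lemma}\label{lem:slide}
Along any oriented edge,
\begin{equation}\label{eq:slide}
\cB=\partial_s\,\cC(\pi;\phi^s,0)-\kappa\,\partial_\alpha\cC(\pi;\phi^s,0).
\end{equation}
\end{lemma}

\begin{proof}
Write the edge near the point in question as $y=f(x)$, with $f(0)=f'(0)=0$ and $\kappa=f''(0)$. Choose a bounded domain $\Omega$, with a single boundary condition, which is smooth away from the origin and is given near the origin by $y>F(x)$, where $F=f$ for $x\ge0$ and $F=0$ for $x\le0$. Let $\chi(x)$ be a cutoff with small support, equal to $1$ near $0$. Deform $F$ in two ways:
\[
F_\eps(x)=\begin{cases}f(x),&x\ge\eps,\\ \chi(x)\big(f(\eps)+f'(\eps)(x-\eps)\big),&x\le\eps,\end{cases}
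\qquad
\tilde F_\eps(x)=\begin{cases}f(x),&x\ge0,\\ \eps\kappa\,\chi(x)\,x,&x\le0.\end{cases}
\]
Both deformations are smooth families. For the second, use the displacement $(0,\tilde F_\eps-F)$, cut off in $y$. For the first, use $\big(\eps\chi(x),\ F_\eps(x+\eps\chi(x))-F(x)\big)$, which is continuous and is smooth in $(\eps,x)$ on each side of $x=0$. At $\eps=0$ the two velocity fields differ on the boundary by the tangential field $\chi\,(1,F')$.

Let $Y$ be either velocity field. The number $\gamma_j$ in \eqref{eq:firstvar} is
\[
\gamma_j=\int_\Omega\big(|\nabla u_j|^2-\lambda_ju_j^2\big)\operatorname{div}Y-2\langle DY\,\nabla u_j,\nabla u_j\rangle .
\]
Since $\Omega$ is $C^{1,1}$, we have $u_j\in H^2(\Omega)$ \cite{Grisvard}, and integration by parts gives
\[
\gamma_j=\int_{\partial\Omega}\big(|\nabla u_j|^2-\lambda_ju_j^2\big)\,Y\cdot n-2\,\partial_nu_j\;Y\cdot\nabla u_j ,
\]
with $n$ the outward normal. Under either boundary condition this depends only on $Y\cdot n$. So the two heat traces have the same derivative at $\eps=0$. By Proposition \ref{prop:local}, so do the two coefficients $a_{k/2}$.

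On the left edge $\cB$ vanishes except where $\chi$ is not locally constant, and there the two deformations agree to first order. These contributions to the derivative are equal. The remaining contribution is $-\cB+\partial_s\cC(\pi;\phi^s,0)$ for the first family. In the second family the vertex stays fixed and its angle is $\pi+\arctan(\eps\kappa)$, so the remaining contribution is $\kappa\,\partial_\alpha\cC(\pi;\phi^s,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The expansion exists by Proposition \ref{prop:local}. By Proposition \ref{prop:reflection}, $\cC=I_k-E(\phi_+)-E(\phi_-)$ with $E=o-e_k$, and $E(0)=0$. Marking a point on the boundary of a smooth domain does not change the heat trace, so $\cC(\pi;\phi,\check\phi)=0$. Together with \eqref{eq:even} this gives
\[
E(\phi)+E(\check\phi)=I_k(\pi;\phi,\check\phi),\qquad E(\phi)-E(\check\phi)=I_k(\pi;\phi,0)-I_k(\pi;\check\phi,0).
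\]
Hence $E=E_k$, which proves \eqref{eq:C}. Now average \eqref{eq:slide} over the two orientations of the edge. The terms containing $\partial_s$ cancel by \eqref{eq:even}, and $\partial_\alpha\cC=\partial_\alpha I_k$. This proves \eqref{eq:B}.
\end{proof}

\section{The cases $k=1$ and $k=2$}\label{sec:eval}

We prove Theorem \ref{thm:D} and Proposition \ref{prop:N} together. Both edges now carry the same condition, so $\varsigma=1$.

\subsection{Expansion of the determinant}

Put $X=[\phi]\nu$ in the Dirichlet case and $X=\nu^{-1}\{\phi\}$ in the Neumann case. By \eqref{eq:R}, $U(-\phi)^{-1}U(\phi)=1+2X+2X^2$ up to terms cubic in $\phi$. Substituting in \eqref{eq:T} and using $q^2/(1-q^2)=n_\alpha$, we obtain
\begin{equation}\label{eq:second}
\cT=2\sum_\pm\Tr(X_\pm n_\alpha)+2\sum_\pm\Tr\big(X_\pm(1+n_\alpha)X_\pm n_\alpha\big)+\Tr\Big(X_+\frac1{\sinh\alpha\nu}X_-\frac1{\sinh\alpha\nu}\Big)
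\end{equation}
up to cubic terms. With $\omega(\tau)=\cosh^{-2}(\pi\tau/2)$, formula \eqref{eq:kernel} gives
\[
[r](\nu,\nu)=\frac\nu2\tanh\pi\nu,\qquad[r^2](\nu,\nu)=\frac{\nu^2}{\pi},\qquad[r](\nu,\nu')^2=\frac{\nu\nu'}4\big(\omega(\nu-\nu')-\omega(\nu+\nu')\big).
\]
We shall also use
\begin{equation}\label{eq:bose}
\int_0^\infty\nu\,n_\alpha\,d\nu=\frac{\pi^2}{24\alpha^2},\qquad\int_0^\infty\nu^3n_\alpha\,d\nu=\frac{\pi^4}{240\alpha^4}.
\end{equation}

Insert $\phi=\frac12\kappa r+\frac16\kappa'r^2+\cdots$ in the first sum in \eqref{eq:second}. In the Dirichlet case,
\[
I_1=\frac{\kappa_++\kappa_-}{2\sqrt\pi}\int_0^\infty\nu^2\tanh(\pi\nu)\,n_\alpha\,d\nu,
\]
and the linear part of $I_2$ is
\[
\frac{\kappa'_++\kappa'_-}{3\pi}\int_0^\infty\nu^3n_\alpha\,d\nu .
\]
In the Neumann case $\nu^2$ is replaced by $\nu^2+\frac12$ in the first integral, and $\nu^3$ by $\nu^3+2\nu$ in the second. On linear terms, the effect of $E_k$ in \eqref{eq:C} is to subtract the value at $\alpha=\pi$. This gives the formulas for $\cC_{1/2}$ and $\cC_{1/2}^N$, and the terms containing $\kappa'_\pm$.

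\subsection{The quadratic terms}

Let $P(\nu,\nu')=\nu^2\nu'^2$ in the Dirichlet case and $P=\frac14(\nu^2+\nu'^2+1)^2$ in the Neumann case. After symmetrizing in $\nu$ and $\nu'$, the quadratic part of $I_2$ is
\begin{equation}\label{eq:quad}
\frac{\kappa_+^2+\kappa_-^2}{32}\,\mathcal J\big[\coth\alpha\nu\coth\alpha\nu'-1\big]+\frac{\kappa_+\kappa_-}{16}\,\mathcal J\Big[\frac1{\sinh\alpha\nu\sinh\alpha\nu'}\Big],
\end{equation}
where
\[
\mathcal J[F]=\int_0^\infty\!\!\int_0^\infty\big(\omega(\nu-\nu')-\omega(\nu+\nu')\big)PF\,d\nu\,d\nu'
=\frac12\iint_{\mathbb R^2}\omega(\nu-\nu')\,PF\,d\nu\,d\nu'.
\]
In the last expression $F$ is extended as an odd function of each variable, and principal values are taken at $\nu=0$ and $\nu'=0$. They are needed only in the Neumann case.

Put $\tau=\nu-\nu'$ and $D=\coth\alpha\nu'-\coth\alpha\nu$. As distributions on $\mathbb R^2$,
\[
\coth\alpha\nu\coth\alpha\nu'-1=D\coth\alpha\tau+\frac{\pi^2}{\alpha^2}\delta(\nu)\delta(\nu'),\qquad
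\frac1{\sinh\alpha\nu\sinh\alpha\nu'}=\frac{D}{\sinh\alpha\tau}+\frac{\pi^2}{\alpha^2}\delta(\nu)\delta(\nu'),
\]
where on the right one integrates first in $\nu$ at fixed $\tau$. Away from the origin these are the addition formulas. At the origin they follow, after multiplication by a smooth function, from the Poincar\'e--Bertrand formula $\frac1\nu\cdot\frac1{\nu'}=\frac1\tau\big(\frac1{\nu'}-\frac1\nu\big)+\pi^2\delta(\nu)\delta(\nu')$. The odd extension of the constant $1$ is $\sgn\nu\sgn\nu'$. Replacing it by $1$ changes $\mathcal J$ by a finite constant independent of $\alpha$.

To integrate in $\nu$, write $\coth\alpha y=(1+2n_\alpha(|y|))\sgn y$. This gives
\[
\int_{\mathbb R}PD\,d\nu=-2\int_0^\tau P(y,y-\tau)\,dy+4\int_0^\infty\big(P(y+\tau,y)-P(y,y-\tau)\big)n_\alpha(y)\,dy.
\]
In the Dirichlet case the first integral on the right is $\tau^5/30$, and the difference in the second is $4\tau y^3$. In the Neumann case $P=\nu^2\nu'^2+(1+\tau^2)\nu\nu'+\frac14(1+\tau^2)^2$. The first integral then gains $\frac14(1+\tau^2)^2\tau-\frac16(1+\tau^2)\tau^3$, and the difference gains $2(1+\tau^2)\tau y$. By \eqref{eq:bose},
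\[
\int_{\mathbb R}PD\,d\nu=\frac{\tau\,p(\tau)}{15},
\]
with $p=p_D$ or $p=p_N$ respectively. Hence \eqref{eq:quad} equals
\begin{equation}\label{eq:quad2}
\mathcal Q_\alpha[p]+\frac{\pi^2P(0,0)}{64\alpha^2}(\kappa_++\kappa_-)^2+c\,(\kappa_+^2+\kappa_-^2),
\end{equation}
with $c$ independent of $\alpha$. The quadratic part of $\cC_1$ has the same form, and its constant $c$ is fixed by the condition $\cC_1(\pi;\phi,\check\phi)=0$. We have
\begin{equation}\label{eq:moments}
\int_0^\infty\frac{\tau\,d\tau}{\sinh\pi\tau}=\frac14,\qquad\int_0^\infty\frac{\tau^3\,d\tau}{\sinh\pi\tau}=\frac18,\qquad\int_0^\infty\frac{\tau^5\,d\tau}{\sinh\pi\tau}=\frac14 .
\end{equation}
For $\kappa_\pm=1$, we find that $\mathcal Q_\pi[p]=\frac1{120}\int_0^\infty\tau p(\tau)/\sinh(\pi\tau)\,d\tau$ equals $0$ for $p_D$ and $-1/64$ for $p_N$. The second term in \eqref{eq:quad2} equals $0$ and $1/64$ respectively. So $c=0$ in both cases, which proves the formulas for $\cC_1$ and $\cC_1^N$.

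\subsection{Edge terms and special angles}

Passing from $\phi$ to $\check\phi$ reverses the sign of $\kappa'$. So \eqref{eq:B} shows that $\cB_{1/2}$ and $\cB_1$ are constant multiples of $\kappa^2$ and $\kappa^3$. Theorem \ref{thm:main} applies to smooth domains, so these constants are the known ones \cite{SW,BG}, as stated.

At $\alpha=\pi/2$ we have $n_\alpha-n_\pi=1/(2\sinh\pi\nu)$. Thus \eqref{eq:C12} gives $(\kappa_++\kappa_-)/(32\sqrt\pi)$, in agreement with \cite{LS}. For \eqref{eq:special}, put $y=\pi\tau/2$ and use
\[
\frac{\coth y}{\cosh^2y}=\frac2{\sinh2y},\qquad
\frac1{\sinh y\cosh^2y}=\frac1{\sinh y}-\frac{\sinh y}{\cosh^2y},\qquad
\frac{\coth2y}{\cosh^2y}=\frac1{\sinh2y}+\frac{\sinh y}{2\cosh^3y}.
\]
The first term on each right side is handled by \eqref{eq:moments}. The other two are integrated by parts, using
\[
\int_0^\infty\frac{d\tau}{\cosh y}=1,\qquad\int_0^\infty\frac{\tau^4d\tau}{\cosh y}=5,\qquad\int_0^\infty\frac{d\tau}{\cosh^2y}=\frac2\pi,\qquad\int_0^\infty\frac{\tau^4d\tau}{\cosh^2y}=\frac{14}{15\pi}.
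\]
The first two identities give $480\,\mathcal Q_{\pi/2}[p_D]=\frac{15}2(\kappa_+^2+\kappa_-^2)+\frac{36}{\pi}\kappa_+\kappa_-$. The third shows that the coefficient of $\kappa_+^2+\kappa_-^2$ in $480\,\mathcal Q_\pi[p_D]$ is $-4/(3\pi^2)$. Since $\mathcal Q_\pi[p_D]$ vanishes for $\kappa_+=\kappa_-$, this proves \eqref{eq:special}, and completes the proofs of Theorem \ref{thm:D} and Proposition \ref{prop:N}. \qed

\end{document}
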